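\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\mst}{\mathrm{mst}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\R}{\mathbf{R}}

\title{The Best Equilibrium Can Be as Bad as the Worst:\\ Stability and Anarchy in Geometric Network Creation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the geometric Network Creation Game of Bil\`o, Friedrich, Lenzner and Melnichenko [SPAA'19], agents are points of a metric space. They buy incident edges for $\alpha$ times their length in order to be close to each other. The worst Nash equilibrium can cost $(\alpha+2)/2$ times the optimum. It has remained open whether this loss is avoided by steering the agents to a better equilibrium, and how large it is in a space of fixed dimension.

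We answer both questions. First, the Price of Stability of the metric game is exactly $(\alpha+2)/2$ for every $\alpha>0$, so it equals the Price of Anarchy. Previously it was only known to exceed $1$. Second, for $\alpha\ge1$ the Price of Anarchy in $\R^d$ is $\Theta(\alpha^{2d/(2d+1)})$ under every norm, with constants independent of the dimension and the norm. This closes the gap between $\Omega(\alpha^{2/3})$ and $O(\alpha)$ and gives $\Theta(\alpha^{4/5})$ in the plane. Finally, the Price of Stability in Euclidean space of fixed dimension $d\ge2$ is $\Omega(\alpha^{(d-1)/(d+1)})$. Thus even the best equilibrium of a planar point set can be polynomially worse than the optimum.
\end{abstract}

\section{Introduction}
Many communication networks are built by independent parties, each of which pays for some of the links and uses all of them. Network Creation Games~\cite{Fab03} ask how much is lost by building networks in this way. There are two standard measures. The Price of Anarchy~\cite{KP99} compares the worst equilibrium with the optimum. The Price of Stability~\cite{ADK08} compares the best equilibrium with the optimum, and so measures the loss that remains when a coordinator may propose a network but cannot enforce it.

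When all links have the same length, the optimum is an equilibrium or within a factor $4/3$ of one~\cite{Fab03}. Physical links have different lengths, which affect both their price and their latency. Bil\`o, Friedrich, Lenzner and Melnichenko~\cite{BFLM19} added this feature to the game and found that the Price of Anarchy becomes linear in the edge price. Their lower bound leaves room for optimism in two ways. In their bad instance the optimum is also an equilibrium, so a coordinator removes the entire loss. The instance also needs unboundedly many dimensions, whereas real networks are built in two or three. They proposed the Price of Stability as the next quantity to study and left the Price of Anarchy in $\R^d$ open.

We show that choosing the equilibrium does not help at all in the worst case, and we determine how much low dimension helps.

\subsection{Model and Notation}
An instance of the \emph{Generalized Network Creation Game} (GNCG) consists of a set $V$ of $n$ agents, symmetric non-negative lengths $w(u,v)$ on all pairs, and a parameter $\alpha>0$. The complete graph with these lengths is the \emph{host graph}. Agent $u$ chooses a set $S_u\subseteq V\setminus\{u\}$ and \emph{owns} the undirected edges $(u,v)$ with $v\in S_u$. All owned edges together form the network $G$. With $d_G$ denoting shortest-path distance, agent $u$ pays
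\[
\cost(u,G)=\alpha\, w(u,S_u)+d_G(u,V),
\]
where $w(u,S)=\sum_{v\in S}w(u,v)$ and $d_G(u,V)=\sum_{v\in V}d_G(u,v)$. The social cost $\cost(G)$ is the sum over all agents, and $\OPT$ is its minimum value.

A strategy profile is a \emph{Nash equilibrium} (NE) if no agent can lower her cost by changing her set. It is \emph{strict} if every change raises her cost. Every NE is connected. For fixed $\alpha$, the \emph{Price of Anarchy} (PoA) of a class of instances is the supremum of $\cost(G)/\OPT$ over all NE $G$ of these instances. The \emph{Price of Stability} (PoS) is the supremum of this ratio for a cheapest NE, taken over the instances that have an NE. Hence $\mathrm{PoS}\le\mathrm{PoA}$.

\paragraph{Model Variants}
In the M--GNCG the lengths satisfy the triangle inequality. In the $\R^d$--GNCG the agents are points of $\R^d$ and lengths are given by a norm. All our lower bounds use instances in which distinct agents have positive distance.

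\subsection{Related Work}
The unit-length game is due to Fabrikant et al.~\cite{Fab03}. For the M--GNCG, Bil\`o et al.~\cite{BFLM19} proved that the PoA is exactly $(\alpha+2)/2$. They also showed that the PoS is $1$ for tree metrics, which include points on a line.

Friedemann et al.~\cite{F21} studied Euclidean instances and approximate equilibria. They proved that the PoA is $\Omega(\alpha^{2/3})$ for all $d\ge1$, that it is $\Theta(\alpha)$ as $d\to\infty$, and that it is at most $2(\alpha+1)$ for arbitrary lengths. They also showed that the PoS exceeds $1$. To our knowledge these are the best previous bounds. Gawendowicz, Lenzner and Weyand~\cite{GLW25} analyzed coalitions in a bilateral version of the game.

Our proofs use several earlier ideas. The expensive equilibria are center-sponsored stars, as in~\cite{BFLM19,F21}, and our metric instance extends the lower-bound instance of~\cite{BFLM19}. Subgames that have no equilibrium unless they are switched off are a standard device in hardness proofs for other network games, see e.g.~\cite{LRST07}. Comparing an equilibrium with one of its shortest-path trees goes back to Albers et al.~\cite{Al06} and is used for weighted games in~\cite{GLW25}; we use the shallow-light trees of Khuller, Raghavachari and Young~\cite{KRY95} instead. Our distance bounds adapt the ball-growing method of Demaine et al.~\cite{De07}.

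\subsection{Our Contribution}
Our main result is that the PoS of the M--GNCG equals its PoA for every $\alpha>0$. To prove it we must rule out \emph{all} cheap equilibria of an instance while keeping an expensive one. We attach a small gadget to a large set of agents, the core. If the core is wired efficiently, every part of the gadget buys its own link to it, and then three edges inside the gadget can never settle. If the core is wired as an expensive star centered in the gadget, these three edges do settle.

Our second result determines the PoA of the $\R^d$--GNCG up to an absolute constant. It shows that the PoA is linear in $\alpha$ if and only if $d=\Omega(\log\alpha)$. Our third result is a polynomial lower bound on the PoS in every Euclidean dimension $d\ge2$. This last bound does not match our upper bound. Table~\ref{tab} summarizes the results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
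\begin{tabular}{@{}llll@{}}\toprule
Model & Measure & Previous bounds~\cite{BFLM19,F21} & This paper\\\midrule
M--GNCG & PoS & $>1$, \ $\le(\alpha+2)/2$ & $=(\alpha+2)/2$ \ (Thm.~\ref{thm:pos})\\
$\R^d$--GNCG, any norm & PoA & $\Omega(\alpha^{2/3})$, \ $O(\alpha)$ & $\Theta(\alpha^{2d/(2d+1)})$ \ (Thm.~\ref{thm:poa})\\
$\R^d$--GNCG, $2$-norm, $d\ge2$ & PoS & $>1$, \ $O(\alpha)$ & $\Omega(\alpha^{(d-1)/(d+1)})$ \ (Thm.~\ref{thm:euclid})\\
GNCG & PoS & $>1$, \ $\le2(\alpha+1)$ & $\Theta(\alpha+1)$ \ (Cor.~\ref{cor:gen})\\\bottomrule
\end{tabular}
\caption{Overview of the results.}\label{tab}
\end{table}

\section{Preliminaries}
From now on lengths are metric unless stated otherwise. We write $\mst(G)$ for the length of a minimum spanning tree of $G$. We use two published results.
\begin{itemize}
\item[(R1)] Every NE of the M--GNCG has social cost at most $\frac{\alpha+2}{2}\OPT$~\cite[Theorem~1]{BFLM19}.
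\item[(R2)] For every connected graph $G$ with non-negative lengths and every node $c$, there is a spanning tree $T$ of $G$ with $w(T)\le3\,\mst(G)$ and $d_T(c,v)\le2d_G(c,v)$ for all $v$~\cite{KRY95}.
\end{itemize}

It is convenient to work first with a game on \emph{sites}. Distinct sites have positive distance, each site $v$ has an integer \emph{mass} $m_v\ge1$, and the distance cost of $u$ is $\sum_v m_vd_G(u,v)$. Masses are removed in Lemma~\ref{lem:sat}. We call a profile \emph{stable} if its network is connected and nobody gains by buying, deleting or swapping a single edge. These are the connected greedy equilibria of~\cite{L12}. In a stable profile each edge of positive length has one owner.

A shortest path from $u$ uses only one edge at $u$. So if $u$ buys several additional edges, she saves at most the sum of what each of them saves alone. To rule out deviations that only add edges, it therefore suffices to consider single edges.

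\begin{lemma}\label{lem:ball}
Let $G$ be stable, with or without masses. Let $Y$ be a non-empty set of nodes at distance at most $r$ from $y$ in $G$. Then every node $x$ satisfies
\[
d_G(x,y)\le\Big(1+\frac{\alpha}{|Y|}\Big)w(x,y)+2r .
\]
In particular, $d_G(x,y)\le(\alpha+1)w(x,y)$.
\end{lemma}
\begin{proof}
Each node of $Y$ is at distance at least $d_G(x,y)-r$ from $x$. After $x$ buys $(x,y)$ it is at distance at most $w(x,y)+r$. Stability gives $|Y|\,(d_G(x,y)-w(x,y)-2r)\le\alpha w(x,y)$. The last claim, which is \cite[Lemma~1]{BFLM19}, is the case $Y=\{y\}$.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $G$ be a connected network without masses and let $c\in V$. Then $G$ has a spanning tree of social cost at most
\[
\min\big\{(\alpha+n^2)\,\mst(G),\ \ 3\alpha\,\mst(G)+4n\,d_G(c,V)\big\}.
\]
If $G$ is an NE, the same bound holds for $\cost(G)$.
\end{lemma}
\begin{proof}
A minimum spanning tree attains the first bound. The tree from (R2) attains the second, because $\sum_{u,v}d_T(u,v)\le2n\,d_T(c,V)$.

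Now let $G$ be an NE and $T$ any spanning tree of $G$. If $u$ drops all her edges outside $T$, the network still contains $T$. So $\cost(u,G)$ is at most $d_T(u,V)$ plus the price of her edges in $T$. Summing over $u$ gives $\cost(G)\le\cost(T)$.
\end{proof}

\section{Host Graphs with Metric Weights}
We begin with the main result. Its proof follows three lemmas, which we use again in Section~\ref{sec:points}.

\begin{theorem}\label{thm:pos}
For every $\alpha>0$, the PoS of the M--GNCG is exactly $\frac{\alpha+2}{2}$.
\end{theorem}

\paragraph{The Gadget}
Let $K=\lceil10\alpha\rceil+7$ and fix $\gamma$ with $0<\gamma\le\alpha/(10K)$. Thus $\gamma\le1/100$ and $\gamma\le\alpha/70$. Put $\varepsilon=\sqrt{2\gamma+\gamma^2}$. The gadget $\Gamma$ consists of five sites $0,\dots,4$ in the Euclidean plane, at
\[
(0,2\varepsilon),\quad(2,0),\quad(4,2\varepsilon),\quad(5,\varepsilon),\quad(6,0).
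\]
The \emph{path edges} $(0,1),(1,2),(2,3),(3,4)$ have lengths $2+2\gamma$, $2+2\gamma$, $1+\gamma$, $1+\gamma$. The other six pairs are \emph{chords}. The \emph{saving} of a chord is the length of the path between its endpoints minus its own length. Every saving is at most $6\gamma$.

The chords $(0,2)$ and $(1,4)$ have length $4$ and saving $4\gamma$. The chord $(2,4)$ has saving $0$. The chord $(1,3)$ has length $\ell$ and saving $\sigma$, where
\[
\ell=\sqrt{9+2\gamma+\gamma^2}\in\big[3+\tfrac\gamma3,\,3+\tfrac\gamma2\big],\qquad
\sigma=3+3\gamma-\ell\in\big[\tfrac52\gamma,\,\tfrac83\gamma\big].
\]
The masses are
\[
m_0=2,\quad m_1=\lceil\alpha\ell/\sigma\rceil-1,\quad m_2=\lceil\alpha/\gamma\rceil-2,\quad m_3=1,\quad m_4=K .
\]
Let $M$ be their sum. Since $\frac98\cdot\frac\alpha\gamma-1\le m_1\le1.21\,\frac\alpha\gamma$, we have
\begin{equation}\label{eq:mass}
m_1,m_2,m_4\ge K,\qquad 6\gamma(m_0+m_3+m_4)<\alpha,\qquad \alpha/\gamma\le M\le3\alpha/\gamma .
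\end{equation}

An \emph{extension} is a metric game on sites with two parts. One is the gadget, scaled by a factor $\delta>0$ with
\begin{equation}\label{eq:delta}
28\,\delta\,(M+\alpha)\le\alpha .
\end{equation}
The other is a \emph{core} $C$ of sites of mass $1$, each at distance at least $1/2$ from every gadget site. Any two gadget sites are at distance at least $\delta$, and the four path edges have total length at most $7\delta$.

A gadget site $z$ is \emph{served} in $G$ if, for every $x\in C$, there is a $z$--$x$ path in $G$ whose first edge leads to the core and whose length is at most
\[
\min_{z'\in\Gamma\setminus\{z\}}\big(w(z,z')+w(z',x)\big).
\]
If $z$ is served, adding or deleting an edge from $z$ to another gadget site does not change the distance from $z$ to any core site.

\begin{lemma}\label{lem:unstable}
In every stable network of an extension, all four path edges are present and some gadget site is not served.
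\end{lemma}
\begin{proof}
We measure lengths and costs in units of $\delta$. Call a path between gadget sites \emph{monotone} if it stays in $\Gamma$ and its first coordinate is monotone. Any other path is longer than the horizontal distance of its endpoints by at least $2$. For paths through the core this holds because $\delta\le1/28$.

The only monotone path between consecutive sites is their edge. If it is missing, buying it shortens their distance by at least $2-2\gamma>1$. By \eqref{eq:mass} one endpoint has mass at least $K$, while the price is less than $3\alpha$. So the other endpoint would buy it. Hence all path edges are present, and all shortest paths between gadget sites are monotone.

Suppose that all five sites are served. Define the \emph{value} of a chord to an endpoint as the amount by which it lowers that endpoint's distance cost, given all other edges. For a chord $(i,j)$ with $i<j$, the value to $i$ comes only from the sites $j,\dots,4$. The value to $j$ comes only from the sites $0,\dots,i$. By stability, a chord is present if some endpoint values it above its price, and absent if both value it below its price.

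Every chord costs at least $2\alpha$. By \eqref{eq:mass}, a value that comes only from sites $0$, $3$ and $4$ is less than $\alpha$. Hence $(0,3)$ and $(0,4)$ are absent, and so is $(2,4)$, which saves nothing. For the same reason, only site $0$ can want $(0,2)$, only site $3$ can want $(1,3)$, and only site $4$ can want $(1,4)$.

\emph{The chord $(0,2)$ has price $4\alpha$.} If $(1,4)$ is present, the chord does not shorten the way from $0$ to $4$, so its value is at most $4\gamma(m_2+1)<4\alpha$. If $(1,4)$ is absent, its value is at least
\[
4\gamma m_2+(1+K)(4\gamma-\sigma)\ge4\alpha-8\gamma+8\cdot\tfrac43\gamma>4\alpha .
\]

\emph{The chord $(1,3)$ has price $\alpha\ell$.} If $(0,2)$ is present, the chord does not shorten the way from $3$ to $0$, since $\sigma<4\gamma$. Its value is then $\sigma m_1<\alpha\ell$. If $(0,2)$ is absent, its value is $\sigma(m_1+2)>\alpha\ell$.

\emph{The chord $(1,4)$ has price $4\alpha$.} If $(1,3)$ is present, its value is at most $(4\gamma-\sigma)(m_1+2)\le\frac32\gamma(m_1+2)<2\alpha$. If $(1,3)$ is absent, its value is at least $4\gamma m_1\ge\frac92\alpha-4\gamma>4\alpha$.

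Thus $(0,2)$ is present if and only if $(1,4)$ is absent, $(1,3)$ is present if and only if $(0,2)$ is absent, and $(1,4)$ is present if and only if $(1,3)$ is absent. This is impossible.
\end{proof}

With an empty core all sites are served, so the gadget alone has no stable network. We now show that a large core attached to site $1$ stabilizes it. Define the profile $\mathbf{s}^*$ by
\[
S_0=S_2=S_4=\{1\},\qquad S_3=\{1,2,4\},\qquad S_1=C,\qquad S_x=\emptyset\quad(x\in C).
\]

\begin{lemma}\label{lem:star}
Suppose that an extension satisfies $|C|\ge11\alpha/\gamma$ and
\begin{equation}\label{eq:star}
(\alpha+1)\,w(x,y)>w(x,1)+w(1,y)\qquad\text{for all distinct }x,y\in C .
\end{equation}
Then $\mathbf{s}^*$ is a strict NE.
\end{lemma}
\begin{proof}
Site $1$ is adjacent to every site, so it gains nothing from further edges. It cannot drop an edge without disconnecting the network.

A core site $x$ can only add edges. An edge to $y\in C$ shortens only the distance to $y$, and it strictly raises the cost of $x$ by \eqref{eq:star}. An edge to a gadget site shortens only distances to gadget sites, each by at most $14\delta$. By \eqref{eq:delta} it saves at most $14\delta M<\alpha/2$, which is less than its price.

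Let $z\ne1$ be a gadget site. Suppose that a deviation of $z$ contains edges to the core. Remove them, and buy $(z,1)$ if it is missing. Each removed edge had price at least $\alpha/2$. Only the distances to their endpoints grow, each by at most $14\delta$. The new edge costs at most $7\alpha\delta$. Since $14\delta+7\alpha\delta<\alpha/2$, the modified deviation is strictly cheaper. So we may assume that $z$ buys edges only inside $\Gamma$. The core then acts as additional mass $|C|$ on site $1$. We again use units of $\delta$.

The only distances in $\Gamma$ that exceed the direct length are those between $0$ and $2,3,4$, and each exceeds it by at most $6\gamma$. Site $0$ pays at most $3\alpha$ for edges and can lower its distance cost by at most $6\gamma(m_2+m_3+m_4)\le7\alpha$. Any other $z$ pays at most $6\alpha$ and can lower its distance cost by at most $12\gamma<\alpha$. So all gains from a deviation total at most $10\alpha$.

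If $z$ gives up its edge to $1$, its distance to $1$ grows by at least $\min\{2-2\gamma,\sigma,4\gamma-\sigma\}\ge\gamma$, whatever else it buys. This costs at least $\gamma|C|\ge11\alpha$. If site $3$ gives up $(3,2)$ or $(3,4)$, it loses at least $K>10\alpha$. Hence only deviations that add edges remain.

Additional edges do not change any distance to site $1$ or to the core. Duplicates of existing edges are useless. The missing chords are $(0,2)$, $(0,3)$, $(0,4)$ and $(2,4)$. Since $(1,4)$ is present, the proof of Lemma~\ref{lem:unstable} shows that both endpoints value each of them strictly below its price.
\end{proof}

\paragraph{Removing the Masses}
Let $\tau>0$. Replace each gadget site $j$ by an agent $j$ at the same position and $m_j-1$ further agents, its \emph{satellites}. They lie on a vertical ray from $j$, at distances $\tau(1+2/\alpha)^{-i}$ for $i=1,\dots,m_j-1$. The ray points upwards for $j\in\{0,2\}$ and downwards for $j\in\{1,4\}$. This choice ensures that
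\begin{equation}\label{eq:away}
w(i,p)\ge w(i,j)\qquad\text{if $i$ owns $(i,j)$ in $\mathbf{s}^*$ and $p$ is a satellite of $j$.}
\end{equation}
Distances between satellites and the core may be chosen in any way that yields a metric. We call the resulting instance without masses a \emph{$\tau$-expansion}.

\begin{lemma}\label{lem:sat}
Suppose that $\mathbf{s}^*$ is a strict NE of an extension, and that no stable network of the extension has an edge inside $C$. Then for all sufficiently small $\tau$, every $\tau$-expansion has an NE, and none of its NE has an edge inside $C$.
\end{lemma}
\begin{proof}
Consider the limit instance $\tau=0$, in which satellites coincide with their sites. Its lengths differ from those of a $\tau$-expansion by at most $2\tau$, and there are finitely many profiles. So every strict inequality between the costs of two profiles at $\tau=0$ persists for small $\tau$.

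In particular, an NE for small $\tau$ is also an NE at $\tau=0$. There the agents of each site are joined by paths of length zero, since otherwise buying a free edge would help. No two edges join the same pair of distinct sites, since an owner would delete one of them. Contract the sites. Every single-edge move of a site is available to one of its agents and has the same effect on her cost. So the contracted network is stable and has no edge inside $C$.

For existence, let the agents play $\mathbf{s}^*$, and let each $j$ also own the edges to its satellites. Agent $j$ cannot drop these without disconnecting the network. Consider a deviation that changes the multiset of pairs of distinct sites joined by the deviator's edges. At $\tau=0$ it strictly raises her cost because $\mathbf{s}^*$ is strict, so it also does for small $\tau$. Two kinds of deviation remain.

First, a satellite $p$ of $j$ may buy edges within its site. Another edge to $j$ is useless. An edge to a satellite $p'$ shortens only the distance to $p'$, by $2\min\{w(p,j),w(p',j)\}$. By the spacing of the satellites this is at most the price $\alpha w(p,p')$.

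Second, an agent $i$ may redirect some of her edges $(i,j)$ to satellites $p$ of $j$. By \eqref{eq:away} her edge cost does not fall. Only the new endpoints $p$ can get closer, each by at most $w(j,p)$. In $\mathbf{s}^*$ the edge $(i,j)$ is the unique shortest $i$--$j$ path, since otherwise $i$ would delete it. So for small $\tau$ the distance from $i$ to $j$ becomes $w(i,p)+w(p,j)\ge w(i,j)+w(j,p)$. This loss cancels the gain for $p$.
\end{proof}

\paragraph{Price of Stability}
We now choose a core in which a single edge forces an efficient wiring of the whole core.

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
The upper bound is (R1). For the lower bound fix $a$ with $2<\alpha a<3$. Choose $\gamma$ so small that also $\gamma<a/(1+a)$. Then \eqref{eq:mass} gives $Ma>\alpha(1+a)$. Choose $\delta$ satisfying \eqref{eq:delta} such that $\eta:=7\delta<\min\{a,1/3\}$. Finally let $k>\max\{11\alpha/\gamma,\ \alpha/\delta\}$.

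The core consists of a site $u$ and $k$ \emph{leaves}. For distinct leaves $x,y$ and $z\in\Gamma$ set
\[
w(u,x)=a,\qquad w(x,y)=2a,\qquad w(z,u)=1,\qquad w(z,x)=1+a .
\]
This is a metric. Condition \eqref{eq:star} holds because $\alpha a>2$, so $\mathbf{s}^*$ is a strict NE.

Let $G$ be any stable network. We show that it has no edge inside $C$. By Lemma~\ref{lem:unstable}, the path edges connect any two gadget sites within distance $\eta$. Let $A$ be the set of leaves adjacent to $u$, and let $B$ be the set of the other leaves.

\emph{Step 1: $u$ and all leaves in $B$ have an edge to $\Gamma$.}
Let $t$ be such a site without an edge to $\Gamma$. Then all edges at $t$ lead to leaves, so $d_G(t,z)\ge w(t,z)+2a$ for all $z\in\Gamma$. An edge to $\Gamma$ would save at least $M(2a-\eta)>\alpha(1+a)$, which is more than its price.

It follows that
\begin{equation}\label{eq:near}
d_G(z,t)\le w(z,t)+\eta\qquad\text{for all }z\in\Gamma,\ t\in C,
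\end{equation}
and that this bound is achieved without edges between leaves.

\emph{Step 2: no leaf owns an edge to $\Gamma$.}
Suppose that a leaf $x$ owns $(x,z)$ with $z\in\Gamma$. Let $x$ swap it for $(x,u)$, or delete it if $(x,u)$ is present.

The distance to a site $t$ can grow only if $d_G(x,t)=1+a+d_G(z,t)$. For such $t$, no shortest $u$--$t$ path uses the edge $(x,z)$. Indeed, the direction from $x$ to $z$ would give $d_G(u,z)\ge1+2a$, contradicting \eqref{eq:near}. The other direction would give $d_G(z,t)>d_G(x,t)$. So the new distance from $x$ to $t$ is at most $a+d_G(u,t)$. The total increase is therefore at most
\[
\sum_t m_t\max\{0,\ d_G(u,t)-1-d_G(z,t)\}.
\]
Site $u$ would save at least this amount by buying $(u,z)$, so it is at most $\alpha$. A deletion lowers the edge cost of $x$ by $\alpha(1+a)>\alpha$. A swap lowers it by $\alpha$ and also strictly shortens the distance to $u$. In both cases $x$ gains, a contradiction.

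\emph{Step 3: no leaf in $A$ has an edge to $\Gamma$.}
By Step 2 such an edge $(z,x)$ is owned by $z$. Swapping it for $(z,u)$, or deleting it if $(z,u)$ is present, is cheaper and increases no distance.

\emph{Step 4: no edge joins two leaves.}
Suppose that $(x,y)$ is such an edge.

First let $a\le3/2$, so that $\alpha>4/3$. If $x,y\in A$, the edge can be deleted without changing any distance. So assume $y\in B$. By Steps 1 and 2 some $z\in\Gamma$ owns $(z,y)$. A path that starts with $(z,y)$ and continues to a core site $t\ne y$ has length at least $w(z,t)+2a$. By \eqref{eq:near} it is not a shortest path. Paths that return to $\Gamma$ are not shortest either. So deleting $(z,y)$ changes only the distance from $z$ to $y$. Because of the route through $x$, this distance grows by at most $2a+\eta<10/3$. The deletion saves $\alpha+\alpha a>10/3$, a contradiction.

Now let $a>3/2$, and let $x$ be the owner of $(x,y)$. By Step 1, $x$ reaches every site $t$ within distance $w(x,t)+2+\eta$ without using edges between leaves. A path that starts with $(x,y)$ and continues to $t\ne y$ has length at least $w(x,t)+2a>w(x,t)+3$. So deleting $(x,y)$ changes only the distance to $y$, and by at most $2+\eta$. The deletion saves $2\alpha a>4$, again a contradiction.

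\emph{Step 5: $A=\emptyset$.}
Suppose that $x\in A$ and $y\in B$. By Step 4 all edges at $y$ lead to $\Gamma$. Buying $(y,u)$ shortens the distances from $y$ to both $u$ and $x$ by at least $2$, and it costs $\alpha a<3$. Hence $A=\emptyset$ or $B=\emptyset$.

Suppose that $B=\emptyset$. By Step 3, every path from $\Gamma$ to a leaf passes through $u$. A gadget site without an edge to $u$ would save at least $k\delta>\alpha$ by buying one. So all gadget sites are adjacent to $u$, and hence all are served. This contradicts Lemma~\ref{lem:unstable}.

Steps 4 and 5 show that $G$ has no edge inside $C$. Take a $\tau$-expansion in which each satellite has the same distances to the core as its site. By Lemma~\ref{lem:sat} it has an NE, and in every NE any two leaves are at distance at least $2+2a$. So every NE costs at least $k(k-1)(2+2a)$.

The spanning star centered at $u$ has length $ka+M$. It shows that $\OPT\le(\alpha+2(k+M))(ka+M)$. As $k\to\infty$, the ratio of the two bounds tends to $1+1/a$. Letting $a$ decrease to $2/\alpha$ gives $\mathrm{PoS}\ge1+\alpha/2$.
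\end{proof}

\subsection{Points in $\R^d$}\label{sec:points}
We use three standard volume bounds, which hold for every norm on $\R^d$.
\begin{itemize}
\item[(V1)] A ball of radius $R$ contains at most $(1+2R/r)^d$ points with pairwise distances at least $r$.
\item[(V2)] For $t\ge1$, a finite subset of a ball of radius $R$ can be covered by at most $(3t)^d$ balls of radius $R/t$ with centers in the subset. This follows from (V1).
\item[(V3)] Covering a ball of radius $R$ takes at least $(R/r)^d$ balls of radius $r$.
\end{itemize}

\paragraph{Price of Anarchy}
We have not optimized the constants in the next theorem.

\begin{theorem}\label{thm:poa}
Let $d\ge1$, $\alpha\ge1$ and $\theta=\frac{2d}{2d+1}$. Under every norm, the PoA of the $\R^d$--GNCG lies between $\alpha^\theta/330$ and $900\,\alpha^\theta$.
\end{theorem}

For an instance let $\Delta=\max_{u,v}w(u,v)$, and let $W=\sum_{u,v}w(u,v)$, summed over ordered pairs. Every connected network has length at least $\Delta$, so
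\begin{equation}\label{eq:opt}
\OPT\ge\alpha\Delta+W .
\end{equation}
We may assume $\Delta>0$. The next two lemmas bound the two terms of Lemma~\ref{lem:tree}.

\begin{lemma}\label{lem:mst}
Every NE $G$ satisfies $\alpha\,\mst(G)\le10\,\alpha^\theta\,\OPT$.
\end{lemma}
\begin{proof}
Let $\kappa(t)$ be the number of components formed by the edges of $G$ of length at most $t$. Kruskal's algorithm shows that $\mst(G)=\int_0^\Delta(\kappa(t)-1)\,dt$.

Fix $t>0$ with $\kappa=\kappa(t)\ge2$, and choose one point from each component. These points have pairwise distances greater than $t$ in $G$. By Lemma~\ref{lem:ball} their pairwise distances in the norm exceed $r=t/(2\alpha)$.

Define $R\ge0$ by $(1+2R/r)^d=\kappa/2$. By (V1), each chosen point is at distance more than $R$ from at least $\kappa/2$ of the others. These distances are at least
\[
\max\{R,r\}\ge\frac{2R+r}{3}=\frac r3\Big(\frac\kappa2\Big)^{1/d}\ge\frac{r\kappa^{1/d}}6 .
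\]
Hence $W\ge r\kappa^{2+1/d}/12$. So $\kappa(t)-1\le(24\alpha W/t)^{\theta/2}$ for all $t>0$. Since $\theta<1$, integration gives $\mst(G)\le10(\alpha W)^{\theta/2}\Delta^{1-\theta/2}$. With \eqref{eq:opt} we obtain
\[
\alpha\,\mst(G)\le10\,\alpha^\theta\,W^{\theta/2}(\alpha\Delta)^{1-\theta/2}\le10\,\alpha^\theta\,\OPT .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:center}
Let $q=\alpha^{1/(2d+1)}\ge9$ and $n\ge\sqrt\alpha$. In every NE $G$ some agent $y$ satisfies $n\,d_G(y,V)\le209\,\alpha^\theta W$.
\end{lemma}
\begin{proof}
Note that $\alpha/q=\alpha^\theta$ and $n\ge q^{d+1/2}$. Let $\rho=W/n^2$, and choose an agent $o$ with $w(o,V)\le n\rho$. The set $A$ of agents within norm distance $2\rho$ of $o$ has size at least $n/2$.

Apply (V2) twice with $t=\sqrt q/3$, each time keeping a ball with the most agents. This gives sets $F\subseteq B\subseteq A$ and an agent $y\in F$ such that:
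\begin{itemize}
\item $B$ lies in a ball of radius $6\rho/\sqrt q$, and $|B|\ge n/(2q^{d/2})\ge q/2$;
\item $F$ lies in the ball of radius $18\rho/q$ around $y$, and $|F|\ge n/(2q^d)\ge\sqrt q/2$.
\end{itemize}
We apply Lemma~\ref{lem:ball} three times. First, every $x\in F$ has $d_G(x,y)\le2\alpha\cdot18\rho/q=36\alpha^\theta\rho$. Next, with $Y=F$, every $x\in B$ has
\[
d_G(x,y)\le\Big(1+\frac{2\alpha}{\sqrt q}\Big)\frac{12\rho}{\sqrt q}+72\alpha^\theta\rho\le100\,\alpha^\theta\rho .
\]
Finally, with $Y=B$, every $x\in V$ has $d_G(x,y)\le3\alpha^\theta w(x,y)+200\,\alpha^\theta\rho$. Since $w(y,V)\le w(o,V)+2n\rho\le3n\rho$, summing over $x$ gives $d_G(y,V)\le209\,\alpha^\theta n\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poa}]
\emph{Upper bound.} Let $G$ be an NE and $q=\alpha^{1/(2d+1)}$. If $q<9$, then (R1) bounds the ratio by $\frac32\alpha=\frac32q\alpha^\theta<14\alpha^\theta$. If $n<\sqrt\alpha$, Lemmas~\ref{lem:tree} and~\ref{lem:mst} give $\cost(G)\le2\alpha\,\mst(G)\le20\alpha^\theta\OPT$. In the remaining case Lemmas~\ref{lem:tree}, \ref{lem:mst} and~\ref{lem:center} give
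\[
\cost(G)\le30\,\alpha^\theta\OPT+836\,\alpha^\theta W\le900\,\alpha^\theta\OPT .
\]

\emph{Lower bound.} The claim is trivial for $\alpha<216$, so let $\alpha\ge216$. Put $k=\lfloor\alpha^\theta\rfloor$, $r=3/\alpha$ and $R=rk^{1/d}$. Then $R\le3\alpha^{-1/3}\le1/2$.

In a ball of radius $R$ around a point of norm $1$, take a maximal set with pairwise distances at least $r$. The open balls of radius $r$ around its points cover the large ball. By (V3) the set has at least $k$ points. Since the large ball is connected, the pairs at distance less than $2r$ form a connected graph on the set. Let $X$ be a connected subset of exactly $k$ points. The instance consists of $X$ and the origin.

Let the origin own an edge to every point of $X$. It cannot drop any of them. An edge between $x,y\in X$ costs at least $3$. It shortens only the distance between $x$ and $y$, and by at most $\|x\|+\|y\|\le3$. So this star is an NE. Its cost is at least $\alpha k/2\ge\alpha^{1+\theta}/4$.

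Apply Lemma~\ref{lem:tree} to the host graph, with any $c\in X$. A minimum spanning tree has length at most $2rk+\frac32\le\frac{15}2$. Moreover $n\le2k$ and $w(c,V)\le2Rk+\frac32$. Using $k\le\alpha$ and $k^{2+1/d}\le\alpha^2$, we get
\[
\OPT\le\tfrac{45}2\alpha+16Rk^2+12k\le\tfrac{45}2\alpha+48\alpha+12\alpha=\tfrac{165}{2}\alpha .
\]
The ratio is at least $\alpha^\theta/330$.
\end{proof}

\paragraph{Price of Stability}
On the line the PoS is $1$~\cite[Corollary~3]{BFLM19}. One more dimension makes it polynomial. The core of Theorem~\ref{thm:pos} is not Euclidean, so we replace it by a grid.

\begin{theorem}\label{thm:euclid}
For every fixed $d\ge2$, the PoS of the $\R^d$--GNCG with the $2$-norm is $\Omega(\alpha^{(d-1)/(d+1)})$ as $\alpha\to\infty$.
\end{theorem}
\begin{proof}
Let $\beta=\frac{d-1}{d+1}\ge\frac13$, and let $\alpha$ be sufficiently large. Hidden constants depend only on $d$. Take $\gamma=1/180$ and $\delta=10^{-5}$. Then $\gamma\le\alpha/(10K)$ and $M\le540\alpha$, and \eqref{eq:delta} holds. Place the scaled gadget in the plane of the first two coordinates, translated so that site $1$ is the origin.

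The core is an axis-parallel grid with spacing $3/\alpha$ and $\lceil\alpha^{2/(d+1)}\rceil$ points per side, with a corner at $(0,1,0,\dots,0)$. Its size $k$ and diameter $R$ satisfy
\[
k=\Theta(\alpha^{1+\beta}),\qquad R=\Theta(\alpha^{-\beta}).
\]
The gadget sites have first coordinates in $[-2\delta,4\delta]$ and second coordinates in $[0,0.22\delta]$. Since $R\to0$,
\begin{equation}\label{eq:flat}
|w(z,x)-1|\le\delta/4\qquad\text{for all }z\in\Gamma,\ x\in C .
\end{equation}
Distinct core sites satisfy $\alpha w(x,y)\ge3$, so \eqref{eq:star} holds. Also $k\ge11\alpha/\gamma$. By Lemma~\ref{lem:star}, $\mathbf{s}^*$ is a strict NE.

Suppose that a stable network $G$ has an edge inside $C$. We derive a contradiction in three steps.

\emph{Step 1: the induced network $G[C]$ is connected.}
Let $Z$ be a component of $G[C]$ with at least two sites, and suppose that $Z\ne C$. Choose grid neighbors $x\notin Z$ and $y\in Z$, and a neighbor $y'$ of $y$ in $G[C]$. Every path from $x$ to $Z$ visits $\Gamma$, so it has length at least $2-\delta/2$. Buying $(x,y)$ costs $3$ and brings both $y$ and $y'$ within distance $2R$ of $x$. It saves at least $2(2-\delta/2-2R)>3$, contradicting stability.

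\emph{Step 2: any two core sites are at distance at most $\delta/4$ in $G$.}
Fix $y\in C$ and put $\rho=\delta/60$. Let $Y_j$ be the set of core sites within distance $(2^{j+1}-1)\rho$ of $y$ in $G$. The network $G[C]$ is connected and its edges have length at most $R$. Hence $|Y_0|\ge\min\{k,\rho/R\}=\Omega(\alpha^{1/3})$.

By Lemma~\ref{lem:ball}, $Y_{j+1}$ contains every $x\in C$ with
\[
w(x,y)\le\frac\rho2\min\Big\{1,\frac{|Y_j|}{\alpha}\Big\}.
\]
If $|Y_j|\ge\alpha$, this is the whole core. Otherwise the right-hand side equals $\rho|Y_j|/6$ grid spacings, and so $|Y_{j+1}|=\Omega(\min\{k,|Y_j|^d\})$. Since $d\ge2$ and $k=\Omega(\alpha^{4/3})$, we get $|Y_1|=\Omega(\alpha^{2/3})$ and $|Y_2|=\Omega(\alpha^{4/3})$. Thus $|Y_2|\ge\alpha$ and $Y_3=C$. The radius of $Y_3$ is $15\rho=\delta/4$.

\emph{Step 3: all gadget sites are served.}
Let $z\in\Gamma$. By \eqref{eq:flat}, $w(z,z')+w(z',x)\ge1+3\delta/4$ for all $z'\in\Gamma\setminus\{z\}$ and $x\in C$. By Step 2, one edge from $z$ to the core gives paths of length at most $1+\delta/2$ to all core sites. If $z$ had no such edge, buying one would save at least $k\delta/4>2\alpha$, which exceeds its price. So $z$ has such an edge and is served. This contradicts Lemma~\ref{lem:unstable}.

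Hence no stable network has an edge inside $C$. Take the $\tau$-expansion with Euclidean distances. By Lemma~\ref{lem:sat} it has an NE, and in every NE any two core agents are at distance at least $1$. So every NE costs at least $k(k-1)$.

A spanning star centered in the core has length at most $kR+2M$. Therefore
\[
\OPT\le(\alpha+2(k+M))(kR+2M)=O\big(k^2(R+\alpha/k)\big)=O(k^2\alpha^{-\beta}).
\]
The ratio is $\Omega(\alpha^\beta)$.
\end{proof}

\section{General Weighted Host Graphs}
Metric instances are a special case of the GNCG, and every NE of the GNCG costs at most $2(\alpha+1)\OPT$~\cite{F21}. So Theorem~\ref{thm:pos} also determines the PoS for arbitrary lengths up to a constant factor.

\begin{corollary}\label{cor:gen}
For every $\alpha>0$, the PoS of the GNCG lies between $\frac{\alpha+2}{2}$ and $2(\alpha+1)$.
\end{corollary}

\section{Conclusion}
For metric lengths, the best equilibrium has exactly the same worst-case guarantee as the worst one. A coordinator who only proposes networks therefore cannot improve this guarantee. Any improvement must change the incentives or settle for approximate stability, as in~\cite{F21}. Low dimension does help, but only by a factor of $\Theta(\alpha^{1/(2d+1)})$ in the Price of Anarchy.

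We have not determined the exact exponent of the Euclidean Price of Stability. For fixed $d\ge2$ it lies between $\frac{d-1}{d+1}$ and $\frac{2d}{2d+1}$, so in the plane it lies between $1/3$ and $4/5$. Our lower bound is limited by the $\Theta(\alpha)$ agents of the gadget, and a smaller gadget could improve it.

\end{document}
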